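# Hölder regularity of stationary measures via two martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodetski, Kleptsyn and Monakov proved that if random diffeomorphisms of a closed manifold satisfy a moment condition and have no common invariant measure, then every stationary measure is Hölder. We give a proof of about one page, using only the Hahn–Banach and Riesz theorems and the Azuma–Hoeffding inequality. It works on any compact metric space and needs a moment condition only on the inverse maps. It also gives the finite-time and non-stationary versions of the theorem, and the optimal log-Hölder exponent under a logarithmic moment.

## 1. Introduction

Let $(X,d)$ be a compact metric space, and let $G$ be the space of its homeomorphisms with the uniform metric. All measures are Borel probability measures. For measures $\mu$ on $G$ and $\nu$ on $X$, put $\mu*\nu=\int f_*\nu\,d\mu(f)$. The measure $\nu$ is *stationary* if $\mu*\nu=\nu$. It is *Hölder* if, for some $C,\alpha>0$, every open ball satisfies $\nu(B(y,r))\le Cr^\alpha$.

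### Known results

Guivarc'h [9] proved that the stationary measure of a strongly irreducible and proximal random matrix product with an exponential moment is Hölder; see also [1, 3]. For self-similar measures see Feng and Lau [6]. The general result is the following.

**Theorem (Gorodetski–Kleptsyn–Monakov [7, Theorem 1.1]).** *Let $M$ be a closed Riemannian manifold and $\mu$ a measure on $\mathrm{Diff}^1(M)$ such that $\int\max(\operatorname{Lip}f,\operatorname{Lip}f^{-1})^\gamma\,d\mu(f)<\infty$ for some $\gamma>0$. If no measure on $M$ is invariant under every $f\in\operatorname{supp}\mu$, then every stationary measure is Hölder.*

They also obtain uniform constants, finite-time and non-stationary versions, and extensions to bi-Lipschitz maps and to manifolds with boundary.

Their proof [7, Sections 4–6] builds two truncated energies of a measure, one a singular double integral and the other a squared $L^2$ norm, and compares them in geodesic coordinates. It then shows that large energies contract under convolution, using Wasserstein estimates for auxiliary measures and a limiting argument. Monakov [12] used the same method to prove log-Hölder regularity under weaker assumptions. To my knowledge, this is the only proof previously known in this generality. Goverse and Kleptsyn [8] showed that the theorem fails for maps that are only locally invertible.

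### What is new

The main contribution is a short proof that uses no energies and no geometry of the space. Put
$$L(f)=\max(1,\operatorname{Lip}f^{-1})\in[1,\infty].$$
This function is lower semicontinuous on $G$, hence Borel.

**Theorem 1.** *Let $\mu$ be a measure on $G$ such that*

- **(M)** *$\int L(f)^\gamma\,d\mu(f)\le A$ for some $\gamma>0$ and $A<\infty$;*
- **(N)** *no measure $m$ on $X$ satisfies $f_*m=m$ for $\mu$-a.e. $f$.*

*Then there are $C,\alpha>0$ and $\kappa\in(0,1)$ such that, for every measure $\nu$ on $X$, every $n\ge0$ and every $y\in X$,*
$$(\mu^{*n}*\nu)(B(y,r))\le Cr^\alpha\qquad\text{whenever } r>\kappa^n. \tag{1}$$
*In particular, every stationary measure satisfies $\nu(B(y,r))\le Cr^\alpha$ for all $y\in X$ and $r>0$.*

Theorem 1 contains Theorems 1.1, 2.3 and 2.6 of [7]. Indeed, the inclusion of $\mathrm{Diff}^1(M)$ in $G$ is continuous. Also, the maps preserving a given measure form a closed set, so invariance under $\mu$-a.e. $f$ is the same as invariance under every $f\in\operatorname{supp}\mu$. Theorem 1 is more general in two ways: $X$ need not be a manifold, and nothing is assumed about $\operatorname{Lip}f$.

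Section 2 is the complete proof of Theorem 1. The later sections are complements. Section 3 proves the remaining variants stated in [7], and Section 4 improves an exponent of Monakov to its optimal value.

### The idea

Run the same random maps forward from $x$ and backward from $y$. In the forward orbit, each map is independent of the point it *starts from*. In the backward orbit, each map is independent of the point it *arrives at*. If there is no invariant measure, a single test function tells these two kinds of orbit apart, with exponentially small probability of error. But if the forward orbit ends very close to $y$, the two orbits nearly coincide, so the test must err on one of them.

The ingredients are classical. Step 1 below is a form of Dixmier's Hahn–Banach criterion for invariant means [5]. Adding a forward and a backward martingale is a device of Lyons and Zheng [11] for reversible Markov processes, also used by Peyre [13]. No reversibility is needed here.

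We use the Azuma–Hoeffding inequality [2, 10] in this form: if $\xi_1,\dots,\xi_n$ are martingale differences with $|\xi_i|\le1$, then for every $\delta>0$,
$$\mathbb P(\xi_1+\dots+\xi_n\ge\delta n)\le e^{-\delta^2n/2}. \tag{2}$$

## 2. Proof of Theorem 1

### Step 1. A test function

A *test function* is a continuous map $\varphi:G\times X\to[0,1]$ that is $1$-Lipschitz in the second variable. Given one, write
$$p(x)=\int\varphi(f,fx)\,d\mu(f),\qquad q(x)=\int\varphi(f,x)\,d\mu(f).$$
Both functions take values in $[0,1]$, and $q$ is $1$-Lipschitz.

**Lemma 1.** *Under (N), there are a test function and a number $\delta\in(0,\frac15]$ such that $p(x)-q(x)\ge5\delta$ for all $x\in X$.*

*Proof.* Let $V$ be the vector space of bounded continuous functions $\varphi:G\times X\to\mathbb R$ that are Lipschitz in $x$, uniformly in $f$. For $\varphi\in V$ put
$$D\varphi(x)=\int\big[\varphi(f,fx)-\varphi(f,x)\big]\,d\mu(f).$$
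By dominated convergence, $D\varphi\in C(X)$.

Suppose the subspace $D(V)$ misses the open convex cone of strictly positive functions in $C(X)$. By Hahn–Banach, some continuous linear functional vanishes on $D(V)$ and is positive on that cone. By the Riesz theorem it is, after normalization, a probability measure $m$.

Given a Lipschitz function $u$ on $X$, set
$$a(f)=\int(u\circ f-u)\,dm,\qquad \varphi(f,x)=a(f)\,u(x).$$
Then $\varphi\in V$, and Fubini's theorem gives
$$0=\int D\varphi\,dm=\int a(f)^2\,d\mu(f).$$
Letting $u$ run through a countable set of Lipschitz functions dense in $C(X)$, we get $f_*m=m$ for $\mu$-a.e. $f$. This contradicts (N).

So some $D\varphi$ is strictly positive, and it has a positive minimum because $X$ is compact. For small $\varepsilon>0$, the function $\frac12+\varepsilon\varphi$ is the required test function. ∎

### Step 2. Forward and backward orbits separate

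Fix $x,y\in X$, and let $f_1,\dots,f_n$ be independent with law $\mu$. Define
$$x_0=x,\quad x_i=f_i(x_{i-1}),\qquad\qquad y_n=y,\quad y_{i-1}=f_i^{-1}(y_i).$$
Let $E$ be the event that $d(x_i,y_i)\le\delta$ for all $1\le i\le n$, and put $\lambda=e^{-\delta^2/2}$.

**Lemma 2.** $\mathbb P(E)\le2\lambda^n$.

*Proof.* We may assume $\delta n\ge1$, since otherwise $2\lambda^n\ge 2e^{-\delta/2}>1$. Consider
$$S=\sum_{i=1}^n\big[p(x_{i-1})-\varphi(f_i,x_i)\big],\qquad T=\sum_{i=1}^n\big[\varphi(f_i,y_i)-q(y_i)\big].$$

The point $x_{i-1}$ depends only on $f_1,\dots,f_{i-1}$, and $x_i=f_i(x_{i-1})$. So the terms of $S$ are martingale differences when the maps are revealed in the order $f_1,\dots,f_n$.

The point $y_i$ depends only on $f_{i+1},\dots,f_n$. So the terms of $T$ are martingale differences when the maps are revealed in the order $f_n,\dots,f_1$.

All terms lie in $[-1,1]$. By (2), each of the events $\{S\ge\delta n\}$ and $\{T\ge\delta n\}$ has probability at most $\lambda^n$. On the other hand,
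$$
\begin{aligned}
S+T={}&\sum_{i=1}^n\big[p(x_{i-1})-q(x_{i-1})\big]+\big[q(x_0)-q(x_n)\big]\\
&+\sum_{i=1}^n\big[q(x_i)-q(y_i)\big]+\sum_{i=1}^n\big[\varphi(f_i,y_i)-\varphi(f_i,x_i)\big].
\end{aligned}
$$
On $E$, the right side is at least $5\delta n-1-\delta n-\delta n\ge2\delta n$. So $E$ implies $S\ge\delta n$ or $T\ge\delta n$. ∎

### Step 3. Conclusion

Let $\Pi=L(f_1)\cdots L(f_n)$. Then $d(x_i,y_i)\le\Pi\,d(x_n,y)$ for every $i$. So if $d(x_n,y)<r$, then either $E$ occurs or $\Pi>\delta/r$. By (M) and independence, $\mathbb E\,\Pi^\gamma\le A^n$. Lemma 2 and Markov's inequality now give
$$\mathbb P\big(d(x_n,y)<r\big)\le2\lambda^n+A^n(r/\delta)^\gamma. \tag{3}$$

Define $\kappa\in(0,1)$ and $\alpha>0$ by $A\kappa^\gamma=\lambda=\kappa^\alpha$. Take $r=\kappa^n$ in (3) and integrate over $x$ with respect to $\nu$:
$$(\mu^{*n}*\nu)(B(y,\kappa^n))\le(2+\delta^{-\gamma})\,\kappa^{\alpha n}\qquad\text{for all }\nu,\ y\text{ and }n\ge0. \tag{4}$$

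If $\kappa^n<r\le1$, choose $k\in\{0,\dots,n-1\}$ with $\kappa^{k+1}<r\le\kappa^k$. Apply (4) with $k$ in place of $n$ and $\mu^{*(n-k)}*\nu$ in place of $\nu$. Since $\kappa^{\alpha k}<r^\alpha/\lambda$, we obtain (1) with
$$C=\frac{2+\delta^{-\gamma}}{\lambda},\qquad \alpha=\frac{\gamma\,\delta^2}{\delta^2+2\log A}.$$
For $r>1$, (1) is trivial. Finally, if $\nu$ is stationary then $\mu^{*n}*\nu=\nu$ for every $n$, so (1) applies to every $r>0$. This proves Theorem 1. ∎

## 3. Uniform, non-stationary and non-surjective versions

The three parts of the next theorem contain, respectively, Remark 2.4, Theorem 2.8 and Remark 2.9 of [7]. Part (iii) covers manifolds with boundary and iterated function systems.

**Theorem 2.** *Let $\mathcal K$ be a weakly compact set of measures on $G$, all satisfying (M) with the same $\gamma$ and $A$.*

*(i) If every $\mu\in\mathcal K$ satisfies (N), then $C,\alpha,\kappa$ in Theorem 1 can be chosen independently of $\mu\in\mathcal K$.*

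*(ii) Suppose that for no $\mu\in\mathcal K$ are there measures $m,m'$ on $X$ with $f_*m=m'$ for $\mu$-a.e. $f$. Then there are $C,\alpha>0$ and $\kappa\in(0,1)$ such that*
$$(\mu_n*\dots*\mu_1*\nu)(B(y,r))\le Cr^\alpha$$
*for all $n$, all $\mu_1,\dots,\mu_n\in\mathcal K$, all $\nu$ and $y$, and all $r>\kappa^n$.*

*(iii) Theorem 1 and parts (i) and (ii) remain true if $G$ is the space of all continuous injective maps $X\to X$, with $\operatorname{Lip}f^{-1}$ computed on $f(X)$.*

*Proof.* For $\varphi\in V$ put
$$\Delta_\varphi(\mu,x,y)=\int\big[\varphi(f,fx)-\varphi(f,y)\big]\,d\mu(f).$$
This is jointly continuous in $(\mu,x,y)$. Indeed, the integrand is bounded and continuous on the separable metric space $G\times X\times X$, and the product of $\mu$ with the point mass at $(x,y)$ depends weakly continuously on $(\mu,x,y)$. Since $X$ is compact, both $\min_x\Delta_\varphi(\mu,x,x)$ and $\min_{x,y}\Delta_\varphi(\mu,x,y)$ are continuous in $\mu$.

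(i) By this continuity, the test function that Lemma 1 gives for $\mu$ works on a neighbourhood of $\mu$, with $\delta$ halved. Finitely many such neighbourhoods cover $\mathcal K$, so a single $\delta$ serves all of $\mathcal K$. The constants in Step 3 depend only on $\delta$, $\gamma$ and $A$.

(ii) Fix $\mu\in\mathcal K$ and repeat the proof of Lemma 1 in $C(X\times X)$, with $D\varphi=\Delta_\varphi(\mu,\cdot,\cdot)$. If no $D\varphi$ is strictly positive, some probability measure on $X\times X$ annihilates $D(V)$. Let $m,m'$ be its marginals, and for Lipschitz $u$ take
$$a(f)=\int u\circ f\,dm-\int u\,dm',\qquad\varphi(f,x)=a(f)\,u(x).$$
As before $\int a^2\,d\mu=0$. Hence $f_*m=m'$ for $\mu$-a.e. $f$, a contradiction.

The covering argument of (i) now gives $\delta>0$ such that each $\mu\in\mathcal K$ has a test function with $p(x)-q(y)\ge5\delta$ for all $x,y\in X$. Let the $f_i$ be independent with laws $\mu_i$. In the $i$-th terms of $S$ and $T$, use the functions $\varphi_i,p_i,q_i$ belonging to $\mu_i$. These terms are still martingale differences, and on $E$,
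$$S+T=\sum_{i=1}^n\big[p_i(x_{i-1})-q_i(y_i)\big]+\sum_{i=1}^n\big[\varphi_i(f_i,y_i)-\varphi_i(f_i,x_i)\big]\ge4\delta n.$$
So Lemma 2 holds. Step 3 is unchanged, with (4) applied to the last $k$ of the measures $\mu_i$.

(iii) Surjectivity was used only to define the points $y_i$. The proof of Lemma 2 needs only that $y_i$ is a Borel function of $f_{i+1},\dots,f_n$.

Fix $r>0$ and a dense sequence $(z_j)$ in $X$. Put $y_n=y$, and let $y_{i-1}$ be the first $z_j$ such that
$$d(f_i(z_j),y_i)<\operatorname{dist}(y_i,f_i(X))+r.$$
This is a Borel choice. Since $x_i\in f_i(X)$,
$$d(x_{i-1},y_{i-1})\le L(f_i)\,d\big(x_i,f_i(y_{i-1})\big)\le L(f_i)\big(2d(x_i,y_i)+r\big).$$
If $d(x_n,y)<r$, downward induction on $i$ gives $d(x_i,y_i)\le r\prod_{j>i}3L(f_j)$. Thus (3) holds with $3^\gamma A$ in place of $A$, and the rest is unchanged. ∎

## 4. Logarithmic moments

We return to homeomorphisms. For bi-Lipschitz maps of a closed manifold, Monakov [12] showed that (N) and a finite logarithmic moment of order $s$ imply $\nu(B(y,r))\le C|\log r|^{-s/2}$ for every stationary $\nu$. For the special case of random matrix products, see Benoist and Quint [4] and Péneau [14]. Lemma 2 uses no moment condition, and it yields the optimal exponent in general.

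**Theorem 3.** *Assume (N), and assume $\int(\log L)^s\,d\mu<\infty$ for some $s>0$. Then there is $C$ such that every stationary measure satisfies*
$$\nu(B(y,r))\le C|\log r|^{-s}\qquad\text{for all }y\in X,\ 0<r<1.$$

*Proof.* Keep the notation of Step 2. For an interval $I=\{a+1,\dots,b\}\subset\{1,\dots,n\}$, let $E_I$ be the event that $d(x_i,y_i)\le\delta$ for all $i\in I$. The maps $f_j$ with $j\notin I$ determine $x_a$ and $y_b$. So Lemma 2 gives
$$\mathbb P\big(E_I\mid f_j,\ j\notin I\big)\le2\lambda^{|I|}. \tag{5}$$

Let $t>0$, and suppose that $d(x_n,y)<\delta e^{-t}$ but $E$ fails. Let $k\ge1$ be the least integer with $d(x_{n-k},y_{n-k})>\delta$, and put $J=\{n-k+1,\dots,n\}$. Then $E_J$ occurs and $\prod_{j\in J}L(f_j)>e^t$. Hence $\log L(f_j)>t/k$ for some $j\in J$.

For each pair $(k,j)$, the set $J\setminus\{j\}$ contains an interval $I$, possibly empty, with $|I|\ge(k-1)/2$. Apply (5) to this interval, sum over $k$ and $j$, and use Markov's inequality:
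$$\mathbb P\big(d(x_n,y)<\delta e^{-t}\big)\le2\lambda^n+\sum_{k\ge1}2k\lambda^{(k-1)/2}\,\mu\{\log L>t/k\}\le2\lambda^n+C't^{-s}.$$
Here $C'$ does not depend on $x,y,n,t$.

Integrating over $x$ with respect to a stationary $\nu$ and letting $n\to\infty$ gives $\nu(B(y,\delta e^{-t}))\le C't^{-s}$. For $r\le\delta^2$, take $t=\log(\delta/r)\ge\frac12|\log r|$. For $\delta^2<r<1$, the claim holds after enlarging $C$. ∎

**The exponent $s$ is optimal.** Fix $s'>s$ and consider the circle $\mathbb{RP}^1=\mathbb R\cup\{\infty\}$ with its angular metric. With probability $\frac12$, apply a fixed irrational rotation. Otherwise apply $z\mapsto e^{-\tau}z$, where $\mathbb P(\tau>t)=t^{-s'}$ for $t\ge1$. This map has bi-Lipschitz constant $e^\tau$, so the logarithmic moment of order $s$ is finite. It does not preserve the unique rotation-invariant measure, so (N) holds.

A stationary measure $\nu$ exists by compactness, and it has no atoms by Theorem 3. So $\nu([-R,R])>0$ for some $R$, and stationarity gives
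$$\nu\big([-Re^{-t},Re^{-t}]\big)\ge\tfrac12\,t^{-s'}\,\nu([-R,R])\qquad(t\ge1).$$
Since $s'$ can be arbitrarily close to $s$, Theorem 3 fails for every exponent larger than $s$.
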